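\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Si}{\Sigma}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Sym}{\mathrm{Sym}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\Diamond$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}\ }

\begin{document}
\title{String Link Floer Homology from Knot Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

P.~Ozsv\'ath and Z.~Szab\'o \cite{Knot}, and independently J.~Rasmussen \cite{Rasm}, defined Floer homology groups for a null-homologous knot by adding a second marked point to a Heegaard diagram. L.~Roberts \cite{Robe} enlarged this theory in two directions. He allows several components, each with its own index, and he allows these components to represent arbitrary homology classes. In this paper we give a short proof that his groups are invariants. We show that each of his chain complexes is, generator for generator and disc for disc, a summand of the complex of a null-homologous knot in another three manifold.

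\begin{defn}[\cite{Habe}]
Let $Y$ be a closed, connected, oriented three manifold. A $d$-based link $\Gamma=\mathbb{L}\cup D$ in $Y$ consists of an oriented link $\mathbb{L}=L_1\cup\dots\cup L_k$ and an embedded oriented disc $D$ having exactly one intersection, transverse and positive, with each $L_i$.
\end{defn}

\noindent Removing a thickened copy of $D$ leaves a string link. Put
$$
\Lambda=\{(\xi\cdot L_1,\dots,\xi\cdot L_k)\ :\ \xi\in H_2(Y;\Z)\}\subset\Z^k .
$$
To an admissible diagram for $\Gamma$, with marked points $w,z_1,\dots,z_k$, Roberts assigns a complex whose differential counts the holomorphic discs missing all of these points. We recall the definition in section \ref{sec:multi}. The result to be proved is Theorem 1 of \cite{Robe}:

\begin{thm}\label{thm:main}
For every $Spin^c$ structure $\s$ on $Y$, the homology of this complex is a relatively $\Z^k/\Lambda$-indexed abelian group
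$$
\bigoplus_{\lambda}\widehat{HF}(Y,\Gamma;\s,\lambda).
$$
Each factor is independent of the admissible diagram and of the almost complex structure, and depends only on the isotopy class of $\Gamma$.
\end{thm}

\begin{cor}\label{cor:sphere}
For a string link $S$ in $D^2\times I$, the groups $\widehat{HF}(S;\overline{v})$, $\overline{v}\in\Z^k$, are isotopy invariants.
\end{cor}

Roberts connects any two diagrams by a restricted set of Heegaard moves, maintains admissibility along the way, and adapts the invariance arguments of \cite{Hom3} one at a time, carrying the indices through each chain map. His complex is also the sutured complex of the exterior of $\Gamma$, so A.~Juh\'asz's invariance theorem \cite{Juh1} gives a second proof, again by checking moves. We use neither argument. The only invariance statement we assume is the original one for null-homologous knots, from which \cite{Robe} also starts. It does not apply to $\Gamma$ if $k>1$ or if $[L_1]\neq0$. Three elementary observations bridge this gap.
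\begin{enumerate}
\item Any diagram for $\Gamma$ extends to a diagram for a null-homologous knot, by gluing on a Seifert surface that carries two dual families of arcs. The generators in the top Alexander grading are those of the original diagram.
\item After finger moves of the added curves, positivity confines every holomorphic disc between these generators to the original diagram.
\item This closure may merge different indices, and even different $Spin^c$ structures on $Y$. If the gluing map is suitably twisted, it merges only indices whose difference is divisible by a prescribed integer $N$. Some $N$ keeps apart the finitely many indices that occur.
\end{enumerate}
No Cerf theory, continuation maps, holomorphic triangles or complete sets of paths have to be set up for string links.

The closest earlier work is that of Y.~Ni \cite[Section 2]{Ni}. He closes a sutured manifold to a knot in just this way, builds a diagram from a relative Morse function, and takes the top knot Floer group as a sutured invariant. Juh\'asz \cite[Theorem 1.5]{Juh2} identifies that group with sutured Floer homology, with the invariance of the latter already in hand. Closures without a knot appear in \cite{KrMr} and \cite{Leki}; the partial loss of the $Spin^c$ splitting under closure is discussed in \cite{CGH}. Diagrams built from a Seifert surface also appear in \cite{Cont} and \cite{BiWa}, and dual families of arcs in \cite{LOT}. Our finger moves are a variant of the winding in \cite[Section 5]{Hom3} and \cite[Section 4]{Ni}. What appears to be new is the identification of complexes for an arbitrary admissible diagram, the twisting in (3), and their use to prove invariance.

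\head{Summary by section}
Sections \ref{sec:diag} and \ref{sec:multi} recall the diagrams, indices and complexes, and state the two facts about knots that we quote. Section \ref{sec:close} constructs the knot and identifies the complexes. Section \ref{sec:inv} deduces Theorem \ref{thm:main}.

\head{Note}
Coefficients are in $\Z$. To single out one group, we orient moduli spaces by the Lie group $Pin$ structures on the Heegaard tori, as in \cite{AbMa}. Other coherent orientations are treated at the end, and over $\Z/2\Z$ the issue can be ignored. Roberts goes on to equip his groups with gradings, an $H_1$-action and, in some cases, filtered refinements. These are not part of Theorem \ref{thm:main}, and we do not reprove their invariance.

\section{String Links and Heegaard Diagrams}\label{sec:diag}

\subsection{Marked Diagrams}\label{sec:marked}

Thicken $D$ and shrink the two faces of the thickening to points. The remaining arcs of $L_1,\dots,L_k$ become edges $e_1,\dots,e_k$ joining these two points. Adding an edge $e_0$ through the thickening gives a graph $\Theta$, determined up to isotopy by $\Gamma$, in which $e_0\cup e_i$ is a copy of $L_i$.

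\begin{defn}
A diagram for $\Gamma$ is a tuple $\cH=(\Si,\al,\be,w,z_1,\dots,z_k)$. Here $(\Si,\al,\be)$ is the Heegaard diagram, of some genus $g$, of a gradient-like field $v$ on $Y$ with one source and one sink. The trajectories through $w,z_1,\dots,z_k$ are required to form, up to isotopy, the edges $e_0,e_1,\dots,e_k$ of $\Theta$.
\end{defn}

\noindent These are the multi-pointed diagrams of \cite[Section 2]{Robe}.

Let $\nu$ be a neighborhood of $\Theta$ made of two balls and $k+1$ tubes of trajectories, and let $M=Y-\mathrm{int}\,\nu$. The boundary of $M$ consists of two spheres with $k+1$ holes, $R_-$ and $R_+$, joined by $k+1$ annuli. The flow enters $M$ through $R_-$, leaves through $R_+$, and runs along the annuli. The surface $\Si_0=\Si\cap M$ is $\Si$ with a hole at each marked point. Write $m_i\in H_1(M)$ for the meridian of $e_i$.

Diagrams exist: take an ordered Morse function on $M$, running from $R_-$ to $R_+$, without critical points of index $0$ or $3$. Given two diagrams for isotopic based links, isotopy extension and the uniqueness of regular neighborhoods let us assume that {\em they have the same $M$, and their fields agree near $\nu$}. We make no attempt to relate them inside $M$.

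\subsection{Admissibility}\label{sec:adm}

A {\em region} of a diagram is a component of the complement of its curves. A {\em domain} $E$ is an integer combination of regions, and $n_u(E)$ is its multiplicity at a point $u$. A domain is {\em periodic} if its boundary is a sum of whole curves and it vanishes at the first marked point.

We call $\cH$ {\em admissible} for $\s$ if no periodic domain $P\geq0$ other than $0$ satisfies $\langle c_1(\s),P\rangle=0$ and $n_{z_i}(P)=0$ for all $i$. Both the weakly and the strongly admissible diagrams used in \cite{Robe} have this property.

Say that a curve is {\em pinned} to $u$ if the region containing $u$ lies on the left of one segment of the curve and on the right of another.

\begin{lemma}\label{lem:pin}
Let $E\geq0$ be a domain with $n_u(E)=0$. If a curve pinned to $u$ occurs in $\partial E$ with constant multiplicity $n$, then $n=0$.
\end{lemma}

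\begin{pf}
On the far sides of the two segments, $E$ has multiplicities $n$ and $-n$.
\end{pf}

Suppose a subsurface containing $u$ stays connected when cut along the $\al$-curves. Then any $\al$-curves meeting it can be pinned to $u$ by an isotopy inside it. In the cut surface, choose disjoint arcs from both sides of each such curve to the edge of a small neighborhood of $u$, avoiding the other marked points, and push a finger of the curve along each arc.

In particular, admissible diagrams exist. If every $\al$-curve is pinned to $w$, a periodic domain $P\geq0$ has its boundary in $\be$. It therefore vanishes, as $\Si-\be$ is connected.

\section{Multi-point Heegaard-Floer Homology}\label{sec:multi}

\subsection{Filtration Indices}

Let $\cS$ be the set of nowhere zero vector fields on $M$ equal to $v$ on $\partial M$, up to homotopy rel boundary in the complement of a ball. It is an affine space over $H^2(M,\partial M)\cong H_1(M)$.

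A generator $\bx\in\mathbb{T}_\al\cap\mathbb{T}_\be$ determines a union $\gamma_\bx$ of $g$ trajectories, which pair off the zeros of $v$ in $M$. Modifying $v$ near $\gamma_\bx$ to remove those zeros gives a class $\sigma(\bx)\in\cS$. The local calculation of \cite[Lemma 2.19]{Hom3} gives
$$
\sigma(\bx)-\sigma(\by)=\pm[\gamma_\bx-\gamma_\by],
$$
with a sign fixed by conventions.

Extend fields over $\nu$ by $v$, modified near $e_0$ to cancel the source and the sink. This defines a map $\cS\to Spin^c(Y)$, equivariant under $H_1(M)\to H_1(Y)$, which takes $\sigma(\bx)$ to $\s_w(\bx)$. The sequence of the pair $(Y,M)$ reads
$$
H_2(Y)\longrightarrow\Z^k\longrightarrow H_1(M)\longrightarrow H_1(Y)\longrightarrow0 .
$$
The first map has image $\Lambda$, and the second takes the standard basis to $m_1,\dots,m_k$. Thus the fiber $\cS_\s$ over $\s$ is an affine space over $\Z^k/\Lambda$.

If $\phi\in\pi_2(\bx,\by)$, the boundary of its domain is homologous in $M$ to $\pm(\gamma_\bx-\gamma_\by)$. Restrict the domain to $\Si_0$ and use $m_0+\dots+m_k=0$. With the appropriate orientation of the meridians, we obtain
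$$
\sigma(\by)-\sigma(\bx)=\sum_{i=1}^k\big(n_w(\phi)-n_{z_i}(\phi)\big)\,m_i .
$$
Modulo $\Lambda$, this is the relation that defines the filtration index in \cite[Section 3.2]{Robe}. So the index $\lambda$ of $\bx$ is $\sigma(\bx)$, once an origin is chosen in $\cS_\s$.

\subsection{The Differential}

Let $\cH$ be admissible for $\s$, and let $\sigma\in\cS_\s$. The group $\widehat{CF}(\cH,\sigma)$ is freely generated by the $\bx$ with $\sigma(\bx)=\sigma$, and
$$
\partial\bx=\sum_{\by}\ \sum_{\substack{\phi\in\pi_2(\bx,\by),\ \mu(\phi)=1\\ n_w(\phi)=n_{z_1}(\phi)=\dots=n_{z_k}(\phi)=0}}\#\widehat{\mathcal{M}}(\phi)\,\by .
$$
The factors in Theorem \ref{thm:main} are the homology groups of these complexes. That the sum is finite and that $\partial^2=0$ will also follow from Proposition \ref{prop:same}.

\subsection{Null-homologous Knots}

Let $K$ be an oriented knot bounding an oriented surface $F$ in a closed, oriented three manifold $Z$. Each generator $\by$ of a doubly pointed diagram $\cH^*=(\Si^*,\al^*,\be^*,p,q)$ for $K$ has a $Spin^c$ structure $\s_p(\by)$ on $Z$ and an Alexander grading $A(\by)\in\Z$ relative to $F$. Let $\widehat{CFK}(\cH^*;\ft,j)$ be generated by those $\by$ with $\s_p(\by)=\ft$ and $A(\by)=j$, the differential counting discs with $n_p=n_q=0$. The diagram is {\em weakly admissible} for $\ft$ if no periodic domain $P\geq0$ other than $0$ has $\langle c_1(\ft),P\rangle=0$.

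\begin{thm}[{\cite[Theorem 3.1 and Corollary 3.2]{Knot}}]\label{thm:knot}
If $\cH^*$ is weakly admissible for $\ft$, then for a generic almost complex structure $\widehat{CFK}(\cH^*;\ft,j)$ is a chain complex. Its homology $\widehat{HFK}(Z,K;\ft,j)$ depends only on $(Z,K,[F],\ft,j)$.
\end{thm}

\noindent For our choice of signs, see the case of a knot in \cite[Theorem 1.3]{AbMa}.

We also need a standard formula for $A$. Suppose $F$ is a genus $k$ subsurface of $\Si^*$, and that $p$ and $q$ divide $K=\partial F$ into an arc missing $\al^*$ and an arc missing $\be^*$. Orient $F$ as $\Si^*$, and label $p,q$ to match the orientation of $\partial F$. Then \cite[Proposition 1.3]{HeLe} gives $2A(\by)=\chi(F)+2\,\#(\by\cap F)-1$, that is,
\begin{equation}\label{eq:alex}
A(\by)=\#(\by\cap F)-k .
\end{equation}

\section{Closing a String Link to a Knot}\label{sec:close}

Fix an integer $N\geq1$. None of the choices in section \ref{sec:knot} involves a diagram.

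\subsection{The Knot}\label{sec:knot}

Attach $k$ one-handles of the form $(\text{band})\times I$ to $M$, the $i^{th}$ joining the annulus around $e_0$ to the annulus around $e_i$. Let the flow run in the $I$ direction on each, and call the result $M_1$. Each of $R_-$ and $R_+$ gains $k$ bands, and becomes a surface $F_\pm$ of genus $k$ with one boundary circle. A single annulus joins these two circles. Shrink it along the flow to a circle $K$, so that $\partial M_1=F_-\cup_KF_+$.

Write $F=F_-$. Since $R_\pm$ are planar, there is a diffeomorphism $\iota:F\to F_+$ which takes $R_-$ to $R_+$ and follows the flow on $\partial R_-$ and on the bands. Draw $m_i$ in $F$ parallel to the $i^{th}$ boundary circle of $R_-$, and let $\ell_i$ be a curve that runs once over the $i^{th}$ band and meets $m_i$ once. We take the $k$ pairs $(m_i,\ell_i)$ in disjoint one-holed tori. In the $i^{th}$ torus choose a simple closed curve $d_i$ in the class $m_i+N\ell_i$. Let $h$ be the product of the Dehn twists about $d_1,\dots,d_k$.

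Let $U_-$ and $U_+$ be copies of the handlebody $F\times I$, with $\partial F\times I$ shrunk to a circle, so that each has two faces. Glue one face of $U_-$ to $F_-$ by the identity, and one face of $U_+$ to $F_+$ by $\iota h$. Glue the remaining faces to each other by the identity, and call this common face $F_0$. We obtain a closed, oriented manifold
$$
Z=M_1\cup U_-\cup U_+ ,
$$
in which the knot $K$ bounds $F_0$.

\begin{lemma}\label{lem:ker}
The kernel of $H_1(M)\to H_1(Z)$ is contained in $N\cdot H_1(M)$.
\end{lemma}

\begin{pf}
Let $\pi:H_1(M_1)\to\Z^k$ count passages over the one-handles. Then $H_1(M)$ injects into $H_1(M_1)$ as the kernel of $\pi$, and $\pi(\iota u)=\pi(u)$ for $u\in H_1(F)$. By Mayer--Vietoris, a class $\xi\in H_1(M)$ which dies in $Z$ equals $\iota hu-u$ for some $u\in H_1(F)$. Now
$$
hu=u\pm\sum_i(u\cdot d_i)\,d_i,\qquad\text{so}\qquad 0=\pi(\xi)=\pm N\,(u\cdot d_1,\dots,u\cdot d_k).
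$$
Hence $u\cdot d_i=0$ for every $i$. It follows that $hu=u$ and, as $d_i$ is primitive in its torus, that $u=\sum r_id_i$ for some integers $r_i$. Since $\iota m_i=m_i$ in $H_1(M)$,
$$
\xi=\iota u-u=N\sum_ir_i(\iota\ell_i-\ell_i).
$$
Each $\iota\ell_i-\ell_i$ lies in $\ker\pi=H_1(M)$.
\end{pf}

\noindent{\bf Note:} Without the twists, the classes $\iota\ell_i-\ell_i$ would themselves die in $Z$. They map to $\pm[L_i]$ in $H_1(Y)$, so the untwisted closure would in general forget even $\s$.

\subsection{The Diagram}

Picture $F$ as a square with $2k$ ribbons attached along its top edge. Let $a_i$ be the co-core of the $i^{th}$ ribbon. Let $b_i$ be its core, continued by two vertical segments to the bottom edge of the square. Each of the two families of disjoint arcs is a basis of $H_1(F,\partial F)$, and so cuts $F$ into a disc. The arcs $a_i$ and $b_j$ are disjoint, except that $a_i$ meets $b_i$ in one point $c_i$. Put $\bc=\{c_1,\dots,c_{2k}\}\subset F_0$.

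Let $p$ and $q$ be the bottom corners of the square, labelled as required for \eqref{eq:alex}. They separate the ends of the $a_i$ from the ends of the $b_i$. We place the picture on $F$ so that $p$ and $q$ lie on the edges of the bands, away from $M$.

On $U_-$ fix an outward pointing gradient-like field with one source and $2k$ zeros of index one, whose unstable discs are the $a_i\times I$. On $U_+$ fix an inward pointing field with one sink and $2k$ zeros of index two, whose stable discs are the $b_i\times I$.

Now let $\cH$ be any diagram for $\Gamma$, with field $v$. The bands enlarge $\Si_0$ to a surface $\Si_1\subset M_1$ with boundary $K$. The fields on $U_-$, $M_1$ and $U_+$ fit together into a gradient-like field on $Z$, with Heegaard surface
$$
\Si^*=\Si_1\cup_KF_0 .
$$
Generically the arcs $a_i\subset F_-$ flow forward to $\Si_1$, and the arcs $\iota h(b_i)\subset F_+$ flow backward to $\Si_1$, without meeting zeros of $v$. These images close up $a_i,b_i\subset F_0$ into curves $\al_{g+i},\be_{g+i}$, which we call the {\em new} curves. The attaching circles are
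$$
\al^*=\al\cup\{\al_{g+i}\}_{i=1}^{2k},\qquad\be^*=\be\cup\{\be_{g+i}\}_{i=1}^{2k}.
$$
One arc of $K$ between $p$ and $q$ misses $\al^*$, and the other misses $\be^*$. Thus $(\Si^*,\al^*,\be^*,p,q)$ is a diagram for $(Z,K)$.

Cutting $\Si_1$ along $\al^*$ gives $F-\bigcup a_i$ with $2g$ holes, which is connected. We may therefore pin all the new $\al$-curves to $p$, by finger moves in the interior of $\Si_1$. Call the resulting diagram $\cH^*$. The curves $\al$ and $\be$ have not moved.

\begin{lemma}\label{lem:gen}
The generators of $\cH^*$ with $A=k$ are exactly the $\bx\cup\bc$, where $\bx$ is a generator of $\cH$. There is a map $f:\cS\to Spin^c(Z)$, independent of $\cH$ and equivariant under $H_1(M)\to H_1(Z)$, such that $\s_p(\bx\cup\bc)=f(\sigma(\bx))$.
\end{lemma}

\begin{pf}
The only intersections of curves in $F_0$ are the $c_i$. By \eqref{eq:alex}, a generator has $A=k$ exactly when it contains all of them. They occupy all the new curves, so the remaining points form a generator of $\cH$.

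Before the finger moves, the field outside $M$ does not depend on $\cH$. Its zeros there are paired off by the trajectories through $p,c_1,\dots,c_{2k}$, which miss $M$. Modifying it near these trajectories gives a fixed nowhere zero field on $Z-\mathrm{int}\,M$. Define $f$ by extending with this field. Equivariance is immediate, and $\s_p(\bx\cup\bc)=f(\sigma(\bx))$ is the definition of $\s_p$. The finger moves are isotopies away from $\bx\cup\bc$, so they do not change this $Spin^c$ structure.
\end{pf}

\begin{lemma}\label{lem:dom}
Let $E\geq0$ be a domain in $\cH^*$ with $n_p(E)=0$, such that each new curve occurs in $\partial E$ with constant multiplicity. Then $E$ is a domain of $\cH$, supported in the interior of $\Si_0$.
\end{lemma}

\begin{pf}
By Lemma \ref{lem:pin}, the new $\al$-curves do not occur in $\partial E$. Since $F_0-\bigcup b_i$ is connected, $E$ is then constant on $F_0$, and so the new $\be$-curves do not occur either. Finally, the closure of $\Si^*-\Si_0$ is connected, misses $\al\cup\be$, and contains $p$. Hence $E$ vanishes on it.
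\end{pf}

\subsection{The Chain Complex}

\begin{prop}\label{prop:same}
Let $\cH$ be admissible for $\s$, let $\sigma\in\cS_\s$, and put $\ft=f(\sigma)$. Suppose that every generator $\bx$ of $\cH$ with $f(\sigma(\bx))=\ft$ has $\sigma(\bx)=\sigma$. Then $\cH^*$ is weakly admissible for $\ft$. Moreover, any generic almost complex structure for $\cH$ determines one for $\cH^*$ such that $\bx\mapsto\pm\,\bx\cup\bc$ is an isomorphism of complexes
$$
\widehat{CF}(\cH,\sigma)\cong\widehat{CFK}(\cH^*;\ft,k).
$$
\end{prop}

\begin{pf}
By Lemma \ref{lem:dom}, a periodic domain $P\geq0$ of $\cH^*$ is a periodic domain of $\cH$ which misses all the marked points. It represents a class in $H_2(M)$. There $c_1(\ft)$ and $c_1(\s)$ agree, since both restrict to the Euler class of the plane field orthogonal to $\sigma$. So $\langle c_1(\ft),P\rangle=0$ forces $P=0$, and $\cH^*$ is weakly admissible.

Lemma \ref{lem:gen} and the hypothesis show that our map is a bijection on generators. A domain from $\bx\cup\bc$ to $\by\cup\bc$ has no corners on the new curves, so each of these occurs in its boundary with constant multiplicity. By Lemma \ref{lem:dom}, the non-negative domains of this kind with $n_p=n_q=0$ are exactly the non-negative domains from $\bx$ to $\by$ in $\cH$ with $n_w=n_{z_1}=\dots=n_{z_k}=0$.

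It remains to match the moduli spaces. This is the routine splitting used to stabilize $\widehat{CF}$ at the basepoint \cite[Theorem 10.1]{Hom3}, but we give the details. Call an almost complex structure on a symmetric product {\em standard} where it is induced by the complex structure of the surface. The path $J$ used for $\cH$ is standard near the divisors $\{u\}\times\Sym^{g-1}(\Si)$, for $u$ in an open set $V$ that meets every region and contains the marked points. We take the holes of $\Si_0$ inside $V$. After moving $\cH^*$ by a diffeomorphism supported inside the regions of $\cH$, we may assume that every region of $\cH^*$ contained in $\Si_0$ meets $V$.

Extend the complex structure of $\Si_0$ over $\Si^*$, and let $O$ be a small neighborhood of $\bc$ in $\Sym^{2k}(F_0)$. Let $J^*$ be standard outside $\Sym^g(\Si_0)\times O$. Over a point $y\in O$, let it be the sum of a structure $J_y$ on the first factor and the standard structure on the second. Here $J_y$ runs through allowed structures, from $J$ at $y=\bc$ to the standard one near $\partial O$. Then $J^*$ is standard near a divisor in each region, so holomorphic discs have non-negative domains.

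A $J^*$-holomorphic disc with one of the domains above misses the divisors over $\partial\Si_0$, by positivity of intersections. It therefore lies in $\Sym^g(\Si_0)\times\Sym^{2k}(\Si^*-\Si_0)$. Its projection to the second factor is holomorphic with domain zero, hence is constant at $\bc$. So these discs are precisely the products $u\times\bc$, with $u$ a $J$-holomorphic disc for $\cH$ that misses the marked points. The constant disc is regular of index zero, so $u\times\bc$ is regular and has the same index as $u$. In particular, a small generic perturbation of $J^*$ does not change the counts.

Along $u\times\bc$, the Lie group framing of each torus is its framing for $\cH$ plus a constant summand. Hence the signs agree after rescaling the generators by $\pm1$.
\end{pf}

\noindent{\bf Example:} For the trivial string link we may take $g=0$. Then $K$ is fibered, and $\bc$ is the only generator with $A=k$. We recover the fact, proved in \cite{Cont}, that the top knot Floer group of such a fibered knot is $\Z$.

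\section{Invariance}\label{sec:inv}

\begin{pf}[Proof of Theorem \ref{thm:main}]
Let $\cH$ and $\cH'$ be diagrams for isotopic based links, both admissible for $\s$, each with a generic almost complex structure. As in section \ref{sec:marked}, they share the exterior $M$, and hence the affine $\Z^k/\Lambda$-space $\cS_\s$ which indexes their factors. Fix $\sigma\in\cS_\s$.

Let $T\subset\cS$ be the finite set consisting of $\sigma$ and the classes of all generators of $\cH$ and of $\cH'$. The group $H_1(M)$ is finitely generated, so there is an $N$ such that no non-zero difference of elements of $T$ lies in $N\cdot H_1(M)$. Construct $(Z,K)$ using this $N$. By Lemma \ref{lem:ker}, $f$ is injective on $T$. Proposition \ref{prop:same} therefore applies to both diagrams, with the same knot and the same $\ft=f(\sigma)$. Theorem \ref{thm:knot} gives
$$
H_*\big(\widehat{CF}(\cH,\sigma)\big)\ \cong\ \widehat{HFK}(Z,K;\ft,k)\ \cong\ H_*\big(\widehat{CF}(\cH',\sigma)\big).
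$$
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:sphere}]
Here $Y=S^3$ and $\Lambda=0$, so only the origin of the indices is at issue. Roberts fixes it by taking the $i^{th}$ index of $\bx$ to be its Alexander grading in the diagram $(\Si,\al,\be,w,z_i)$ for $L_i$. This grading is computed from the relative Chern class of $\sigma(\bx)$, extended by the flow over the tubes around the edges other than $e_0$ and $e_i$. Thus the index is a function of $\sigma(\bx)$ alone, the same for every diagram.
\end{pf}

\noindent{\bf Remark:} One may instead allow arbitrary coherent orientations, as in \cite{Hom3} and \cite{Knot}. Invariance of a factor then means that every choice for one diagram is matched by a choice for the other which gives an isomorphic group. Our proof yields this form as well, without reference to \cite{AbMa}. The periodic domains supported in the interior of $\Si_0$ with boundary in $\al\cup\be$ form a direct summand of the periodic domains of $\cH$, and also of those of $\cH^*$. A coherent system may be prescribed freely on a basis of periodic domains and on classes joining one generator to the others. Hence any system for $\cH$ agrees, on the discs of Proposition \ref{prop:same}, with some system for $\cH^*$, and conversely. We may then pass from $\cH$ to $\cH^*$, to $(\cH')^*$ by Theorem \ref{thm:knot}, and back to $\cH'$.

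\end{document}
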